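\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\SRP}{\ensuremath{\mathsf{SRP}}}
\newcommand{\SCSRP}{\ensuremath{\infty\text{-}\mathsf{SC}\text{-}\mathsf{SRP}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\GCH}{\ensuremath{\mathsf{GCH}}}
\newcommand{\ZFCm}{\ensuremath{\mathsf{ZFC}^-}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\uDSR}{\mathsf{uDSR}}
\newcommand{\sDSR}{\mathsf{sDSR}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bN}{\bar{\mathcal{N}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\rest}{{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
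\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\title[Diagonal reflection with finitely many exceptions]{The subcomplete fragment of $\mathsf{SRP}$ and diagonal reflection with finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E50, 03E57}
\keywords{Strong reflection principle, diagonal stationary reflection, subcomplete forcing, iterations adding no reals}

\begin{abstract}
Fuchs and Sakai proved that the subcomplete fragment of \SRP, together with \CH, implies strongly exact diagonal stationary reflection at $\omega_2$. We show that the same hypotheses give this conclusion at all but finitely many regular cardinals. This is optimal: relative to a supercompact cardinal, any finite set of regular cardinals above $\omega_2$ can be the set of exceptions. If \CH{} is strengthened to $\diamondsuit$, there are no exceptions.
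\end{abstract}

\maketitle

\section{Introduction}

Martin's Maximum implies strong forms of diagonal stationary reflection, and these are lost on passing to the strong reflection principle \SRP. Larson \cite{Larson} proved this at $\omega_2$, and Fuchs \& Lambie-Hanson \cite{FLH} proved that for regular $\lambda>\omega_2$, \SRP{} does not even imply the weak principle $\uDSR(1,S^\lambda_\omega)$. The subcomplete fragment \SCSRP, isolated by Fuchs \cite{Fuchs}, is compatible with \CH, and Fuchs \& Sakai \cite[Theorem 3.7]{FS} discovered that $\SCSRP+\CH$ does imply strongly exact $\DSR(\omega_1,S^{\omega_2}_\omega)$. To reach larger cardinals, they replaced \SCSRP{} by a forcing axiom: either a ``$++$'' version, or an ``enhanced'' version combined with $\diamondsuit$ \cite[Lemma 3.13, Theorem 3.15]{FS}. They asked whether $\SCSRP+\CH$ suffices at some or all regular $\lambda>\omega_2$, and whether $\diamondsuit$ helps \cite[Question 5.4]{FS}.\footnote{The question is printed with $\DSR(\lambda,S^\lambda_\omega)$. We read it as being about $\DSR(\omega_1,S^\lambda_\omega)$, like the discussion leading up to it.}

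We answer these questions. Call a regular cardinal $\lambda\ge\omega_2$ \emph{exceptional} if strongly exact $\DSR(\omega_1,S^\lambda_\omega)$ fails. Our main positive result, Theorem \ref{thm:CH}, states that
\begin{center}
\emph{$\SCSRP+\CH$ implies that only finitely many cardinals are exceptional.}
\end{center}
Its proof also shows that the separation from \cite{FLH} cannot occur at infinitely many cardinals in one model. Theorem \ref{thm:diamond} shows that under $\SCSRP+\diamondsuit$, no cardinal is exceptional. So the forcing axiom in \cite[Theorem 3.15]{FS} can be replaced by \SCSRP.

It is then natural to expect that \CH{} alone rules out all exceptions. Theorem \ref{thm:separation} refutes this: relative to a supercompact cardinal,
\begin{center}
\emph{any finite set of regular cardinals above $\omega_2$ can be\\ the set of exceptional cardinals in a model of $\SCSRP+\GCH$.}
\end{center}
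Even $\uDSR(1,S^\lambda_\omega)$ fails at the exceptional $\lambda$ of that model. Thus ``finitely many'' cannot be improved, and $\omega_2$ is special.

The positive results rest on a lemma of Fuchs for moving embeddings of full models. We iterate it much as in his treatment \cite{Fuchs} of the mutual stationarity theorem of Foreman \& Magidor \cite{FM}, and add a diagonalization over transitive collapses.

The separation follows the plan of \cite{Larson} and \cite{FLH} and uses a variant of the counterexample forcing of \cite{FLH}. But $\diamondsuit$ must now fail while \CH{} holds, and this calls for a new iteration theorem. It combines several known ideas: Jensen's method of changing an embedding along an iteration \cite{Jensen}, \cite{FSw}; limits in the spirit of Miyamoto's nice iterations \cite{Miyamoto}, together with Magidor's supports \cite{Magidor}; semigenericity for towers of models, as in Larson \& Shelah \cite{LS}; and Shelah's method of adding no reals by keeping finitely many possibilities open over a larger model \cite[Chapters VI, VIII]{Shelah}, \cite{GS}. In our iteration, each nontrivial step first chooses an ordinal bound, and these choices are kept undecided on a tail, as in Namba forcing.

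\section{Reflection principles}

\subsection{Diagonal reflection}

The following principles come from \cite{FuchsDiag}, \cite{FLH} and \cite{FS}. As usual, $S^\lambda_\omega$ is the set of ordinals below $\lambda$ of cofinality $\omega$, and $S$ \emph{reflects} at $\rho$ if $\rho$ has uncountable cofinality and $S\cap\rho$ is stationary in $\rho$.

\begin{defn}
Let $\lambda\ge\omega_2$ be regular. The principle $\DSR(\omega_1,S^\lambda_\omega)$ says that for each matrix $\seq{S_{\alpha,\xi}}{\alpha<\lambda,\ \xi<\omega_1}$ of stationary subsets of $S^\lambda_\omega$ there are $\rho<\lambda$ and $R\sub\rho$ containing a club in $\rho$, such that all $S_{\alpha,\xi}$ with $\alpha\in R$ reflect at $\rho$. The \emph{strongly exact} version adds that each stationary subset of $\rho$ has stationary intersection with one of these sets. The principles $\sDSR(1,S^\lambda_\omega)$ and $\uDSR(1,S^\lambda_\omega)$ concern sequences $\seq{S_\alpha}{\alpha<\lambda}$, and ask only that $R$ be stationary, respectively unbounded, in $\rho$.
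\end{defn}

Given a matrix, we fix a bijection $\psi:\lambda\to\lambda\times\omega_1$ and write $S_\alpha$ for $S_{\psi(\alpha)}$.

\subsection{Spread out sets}

A \emph{chain through} $X\sub[H_\theta]^\omega$ is an increasing continuous $\in$-chain of length $\omega_1$ of members of $X$. The poset $\P_X$ consists of such sequences of countable successor length, ordered by end-extension. We use the following facts for stationary $X$; see \cite{FJ} and \cite[Fact 2.7]{FS}. The poset $\P_X$ is countably distributive, and it adds a chain with union $H_\theta^V$. If $N$ is a countable elementary submodel of a large structure, $X\in N$ and $N\cap H_\theta\in X$, then each $N$-generic filter has a lower bound, obtained by appending $N\cap H_\theta$ to its union. Hence the generic chain has stationarily many terms in any given stationary subset of $X$.

The letter $\N$ always denotes a model of \ZFCm{} of the form $\langle L_\tau[A],{\in},A\rangle$. A transitive model $\bN$ of \ZFCm{} is \emph{full} if for some $\gamma>0$, $L_\gamma(\bN)\models\ZFCm$ and every function in $L_\gamma(\bN)$ from a member of $\bN$ into $\bN$ has its range in $\bN$. We use some standard facts from \cite{Jensen}. Each $H_\vartheta$ is contained in a full $\N$. For such $\N$, if $\Theta$ is large and $\N\in N\prec H_\Theta$, then the transitive collapse of $N\cap\N$ is full. A generic extension $\N[G]$ is again of the above form, with $G$ coded into the predicate, and generic extensions of full models are full.

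\begin{defn}[Fuchs \cite{Fuchs}]
A cardinal $\vartheta$ \emph{verifies} $X\sub[H_\theta]^\omega$ if $X\in H_\vartheta$ and the following holds. Let $H_\vartheta\sub\N$ and $\sigma:\bN\prec\N$, where $\bN$ is countable, transitive and full and $X,\vartheta\in\ran(\sigma)$. Then for each $\bar x\in\bN$ there is a $\sigma':\bN\prec\N$ with $\sigma'(\bar x)=\sigma(\bar x)$ and $\ran(\sigma')\cap H_\theta\in X$. The set $X$ is \emph{spread out} if all sufficiently large $\vartheta$ verify it.
\end{defn}

A verified set is stationary. When checking that a set is spread out, one may assume that $\ran(\sigma)$ contains a prescribed parameter \cite[Obs.~2.27]{Fuchs}. By \cite[Theorem 2.24]{Fuchs}, \SCSRP{} is equivalent to the statement that for all regular $\theta\ge\omega_2$, there is a chain through each spread out subset of $[H_\theta]^\omega$. It implies that $\lambda^{\omega_1}=\lambda$ for all regular $\lambda>2^\omega$ \cite[Theorem 3.19, Obs.~3.14, Fact 3.15]{Fuchs}.

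\begin{fact}[Fuchs {\cite[Lemma 3.5]{Fuchs}}]\label{fact:move}
Let $\sigma:\bN\prec\N$ with $\bN$ countable, transitive and full, and let $\bar x\in\bN$. Suppose that $\lambda=\sigma(\bar\lambda)>2^\omega$ is regular, that $\eta=\sigma(\bar\eta)$ satisfies $\eta^\omega<\lambda$, and that $H_\vartheta\sub\N$ for some regular $\vartheta>2^{2^\lambda}$. Then for an $\omega$-club of $\nu<\lambda$ there is a $\sigma':\bN\prec\N$ with $\sup\sigma'[\bar\lambda]=\nu$ which agrees with $\sigma$ at $\bar x$, $\bar\lambda$, $\bar\eta$ and all ordinals below $\bar\eta$.
\end{fact}

\section{Positive results}

The first lemma is a version of \cite[Lemma 3.3]{FS}.

\begin{lem}\label{lem:chain}
Let a matrix on $\lambda$ be given, and let $\seq{M_\xi}{\xi<\omega_1}$ be a chain of countable elementary submodels of some $H_\theta$ with $\psi\in M_0$. Put $R=\bigcup_\xi M_\xi\cap\lambda$ and
\[T_\alpha=\{\xi<\omega_1\mid \alpha\in M_\xi\text{ and }\sup(M_\xi\cap\lambda)\in S_\alpha\}.\]
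If the sets $T_\alpha$, $\alpha\in R$, are stationary and cover $\omega_1$, then $\rho=\sup R$ and $R$ witness strongly exact $\DSR(\omega_1,S^\lambda_\omega)$ for the matrix.
\end{lem}

\begin{proof}
The ordinals $\nu_\xi=\sup(M_\xi\cap\lambda)\in M_{\xi+1}$ enumerate a club in $\rho$ which is contained in $R$. So $S_\alpha$ reflects at $\rho$ for $\alpha\in R$. If $U\sub\rho$ is stationary, choose for each $\xi$ with $\nu_\xi\in U$ some $\alpha\in M_\xi$ with $\xi\in T_\alpha$. By Fodor's theorem, one $\alpha$ is chosen stationarily often, and then $U\cap S_\alpha$ is stationary. Finally, $\psi[R]=R\times\omega_1$.
\end{proof}

Now let $\vec\lambda$ be an increasing sequence of regular cardinals of length at most $\omega$, with $\lambda_0>2^\omega$ and $\lambda_n^\omega<\lambda_{n+1}$. For $\alpha<\lambda_n$, let $S^n_\alpha\sub S^{\lambda_n}_\omega$ be stationary. Let $\theta$ be a large regular cardinal, and let $z\in H_\theta$ be a finite tuple listing $\vec\lambda$ and possibly other parameters. For countable $M\prec H_\theta$ with $z\in M$, let $\sigma_M:\bar M\to M$ invert the transitive collapse, and indicate preimages by bars. Suppose that $F$ assigns to each pair $(\bar M,\bar z)$ a member of $\prod_n\bar\lambda_n$, which need not belong to $\bar M$. Put
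\[\beta^M_n=\sigma_M(F(\bar M,\bar z)(n)),\qquad X_F=\{M\mid \sup(M\cap\lambda_n)\in S^n_{\beta^M_n}\text{ for all }n\}.\]

\begin{lem}\label{lem:XF}
$X_F$ is spread out.
\end{lem}

\begin{proof}
Let $\sigma_0:\bN\prec\N$ and $\bar x$ be given, with $\sigma_0(\bar M,\bar z)=(H_\theta,z)$, and let $\bar\beta_n=F(\bar M,\bar z)(n)$. Enumerate $\bN$ in type $\omega$. Given $\sigma_n$, use Fact \ref{fact:move} to find $\sigma_{n+1}$ with
\[\sup\sigma_{n+1}[\bar\lambda_n]\in S^n_{\sigma_n(\bar\beta_n)}\]
which agrees with $\sigma_n$ at $\bar x,\bar M,\bar z,\bar\beta_n$, at the first $n$ members of $\bN$, and, if $n>0$, below $\bar\lambda_{n-1}$. Let $\sigma'$ be the last of these maps, or their pointwise limit. It is elementary, $\sigma'(\bar x)=\sigma_0(\bar x)$, and $\sigma'\rest\bar\lambda_n=\sigma_{n+1}\rest\bar\lambda_n$. The model $M=\ran(\sigma')\cap H_\theta$ collapses to $\bar M$, so $\beta_n^M=\sigma'(\bar\beta_n)=\sigma_n(\bar\beta_n)$. Thus $M\in X_F$.
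\end{proof}

\subsection{When \CH{} holds}

\begin{thm}\label{thm:CH}
Assume \SCSRP.
\begin{enumerate}
\item If \CH{} holds, then strongly exact $\DSR(\omega_1,S^\lambda_\omega)$ holds for all but finitely many regular $\lambda\ge\omega_2$.
\item In any case, $\sDSR(1,S^\lambda_\omega)$ holds for all but finitely many regular $\lambda>2^\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose the principle in question fails at $\lambda_0<\lambda_1<\cdots$, all above $2^\omega$, with counterexamples $\seq{S^n_\alpha}{\alpha<\lambda_n}$. Then $\lambda_n^\omega=\lambda_n<\lambda_{n+1}$. For (1), include the bijections $\psi$ in $z$. For each pair $(\bar M,\bar z)$, enumerate $\bar M\cap\prod_n\bar\lambda_n$ as $\seq{u_m}{m<\omega}$, and put $F(\bar M,\bar z)(n)=u_n(n)$. Thus, for every $\vec\alpha\in M\cap\prod_n\lambda_n$ there is an $n$ with $\beta^M_n=\alpha_n$.

By Lemma \ref{lem:XF}, there is a chain $\seq{M_\xi}{\xi<\omega_1}$ through $X_F$. Let $M^*$ be its union, and let $T^n_\alpha$ be the sets of Lemma \ref{lem:chain} at $\lambda_n$. Since $\xi\in T^n_\alpha$ for $\alpha=\beta_n^{M_\xi}$, these sets cover $\omega_1$ for each $n$. Moreover:
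\begin{equation}\label{eq:diag}
\text{if }\vec\alpha\in M^*\cap\textstyle\prod_n\lambda_n,\text{ then some }T^n_{\alpha_n}\text{ is stationary.}
\end{equation}
Indeed, $\bigcup_nT^n_{\alpha_n}$ contains every $\xi$ with $\vec\alpha\in M_\xi$.

For (1), Lemma \ref{lem:chain} gives, for each $n$, some $\alpha_n\in M^*\cap\lambda_n$ with $T^n_{\alpha_n}$ nonstationary. All $\alpha_n$ lie in one $M_\xi$. The set ${}^\omega M_\xi$ belongs to $M^*$ and has size $\omega_1$ by \CH, so it is contained in $M^*$. Hence $\vec\alpha\in M^*$, contradicting \eqref{eq:diag}.

For (2), put $\nu^n_\xi=\sup(M_\xi\cap\lambda_n)$ and apply \eqref{eq:diag} to $\seq{\nu^n_\xi}{n<\omega}\in M_{\xi+1}$. There is one $n$ such that, for stationarily many $\xi$, the set $S^n_{\nu^n_\xi}$ reflects at $\sup(M^*\cap\lambda_n)$. This contradicts the choice of the $n$-th counterexample.
\end{proof}

\subsection{When $\diamondsuit$ holds}

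A \emph{canonical function} for $\beta<\omega_2$ is a map $\xi\mapsto\otp(x_\xi)$, where $\seq{x_\xi}{\xi<\omega_1}$ is a continuous nondecreasing sequence of countable sets with union $\beta$. Under $\diamondsuit$, some $g:\omega_1\to\omega_1$ agrees with each canonical function on a stationary set: let $g(\xi)$ be the order type of the relation on $\xi$ guessed at $\xi$, whenever that relation is a well-order.

\begin{thm}\label{thm:diamond}
Assume \SCSRP, and suppose that some $g:\omega_1\to\omega_1$ agrees with each canonical function on a stationary set. Then no regular $\lambda>2^\omega$ is exceptional. In particular, $\SCSRP+\diamondsuit$ implies that there are no exceptional cardinals.
\end{thm}

\begin{proof}
Given a matrix on $\lambda$, apply Lemma \ref{lem:XF} to the one-term sequence $\langle\lambda\rangle$. Let $F(\bar M,\bar z)(0)$ be $g(\omega_1^{\bar M})$ if this is below $\bar\lambda$, and $0$ otherwise. Take a chain through $X_F$, and let $R$ and $T_\alpha$ be as in Lemma \ref{lem:chain}. The $T_\alpha$ cover $\omega_1$. For $\alpha\in R$, the map $\xi\mapsto\otp(M_\xi\cap\alpha)$ is a canonical function. So there are stationarily many $\xi$ with $\alpha\in M_\xi$, $\xi=M_\xi\cap\omega_1$ and $g(\xi)=\otp(M_\xi\cap\alpha)$. For these, $\beta_0^{M_\xi}=\alpha$, so $\xi\in T_\alpha$. Now apply Lemma \ref{lem:chain}.
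\end{proof}

\section{Separation results}

We now show that any finite set of exceptions can occur. We identify posets with their Boolean completions, call Boolean values \emph{events}, and speak of generic filters over $V$ as existing, as they do in a large collapse extension. An \emph{ideal} on a complete Boolean algebra is always proper and closed under joins of size $\omega_1$. Its members are \emph{null}, and the other elements are \emph{positive}. If no ideal is mentioned, $\{0\}$ is meant.

\subsection{Iterating with ideals}

We consider increasing sequences of complete Boolean algebras $\B_k$, each a complete subalgebra of the later ones, with $\B_0$ trivial. The symbol $G_k$ denotes a $\B_k$-generic filter, and when $G_i$ and $G_k$ occur together with $i\le k$, then $G_i\sub G_k$. The \emph{step} $\B_{\beta+1}/G_\beta$ carries an ideal $I_\beta\in V[G_\beta]$. We write $h_i(b)$ for the least member of $\B_i$ above $b$, and do not distinguish elements of a quotient from their representatives.

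A \emph{sieve} on $[i,j)$ is a sequence $f=\seq{f_\beta}{i\le\beta<j}$, where $f_\beta\in\B_{\beta+1}$ and $\neg f_\beta$ is forced to lie in $I_\beta$. Put $f_{i,j}=\bigwedge_{i\le\beta<j}f_\beta\in\B_j$. An element $b\in\B_j$ is \emph{positive over $G_i$} if $h_i(b\wedge f_{i,j})\in G_i$ for every sieve $f$. Let $\pi_i(b)\in\B_i$ be the event that this happens. Sieves can be mixed along antichains of $\B_i$, so $\pi_i(b)=h_i(b\wedge f_{i,j})$ for a single sieve $f$. Also, the coordinatewise meet of $\omega_1$ many sieves is a sieve.

Our limits will satisfy $h_i(f_{i,j})=1$. Given this, $\pi_i(b)$ does not depend on $j$, and the preceding remarks yield, for $i\le k$ and $a\in\B_i$,
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi_i(b)\le h_i(b),\qquad \pi_i(a\wedge b)=a\wedge\pi_i(b),\\
\pi_i\Big(\bigvee_{\xi<\omega_1}b_\xi\Big)=\bigvee_{\xi<\omega_1}\pi_i(b_\xi),\qquad \pi_i(\pi_k(b))=\pi_i(b).
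\end{gathered}
\end{equation}
For the last identity, use $h_i(b\wedge f_{i,j})=h_i(f_{i,k}\wedge h_k(b\wedge f_{k,j}))$ and minimize over the two parts of $f$. So the elements that are not positive over $G_i$ form an ideal on $\B_j/G_i$.

A \emph{move} at $G_k$ is a pair $(k',b)$, where $k'\ge k$ and $b\in\B_{k'}$ is positive over $G_k$. A \emph{strategy} $\Sigma$ assigns to $n<\omega$ and $k$ a $\B_k$-name for a move. Started at $k_0=i$, it produces \emph{times} $k_n$ and elements $b_n$ by
\[(k_{n+1},b_{n+1})=\Sigma(n,k_n)^{G_{k_n}}.\]
A generic filter \emph{follows} $\Sigma$ if it contains all the $b_n$. Earlier moves can be recovered from $G_{k_n}$, so we may describe strategies by rules depending on the history. Where a rule is silent, the move is the trivial one, $(k,1)$.

A rule may also \emph{impose} a sieve on $[k_n,j)$ at each time $k_n$. All imposed sieves can be merged into one: let $f_\beta$ be the event that $G_{\beta+1}$ contains the $\beta$-th entries of the countably many sieves imposed at times $\le\beta$.

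Let $j$ be a limit ordinal. A \emph{code starting at} $i<j$ is a tuple $(i,r,\Sigma,f)$, where $0\ne r\in\B_i$, $\Sigma$ is a strategy with times below $j$, and $f$ is a sieve on $[i,j)$. For $i\le k<j$, call $G_k$ \emph{consistent} with the code if it contains
\begin{itemize}
\item the element $r$,
\item $h_k(b_{n+1})$, whenever $k_n\le k$, and
\item $f_\beta$, whenever $\sup_nk_n\le\beta<k$.
\end{itemize}
Let $p_k\in\B_k$ be the event that $G_k$ is consistent, and put $p_k=h_k(r)$ for $k<i$. We define $\B_j$ as the completion of the set of all these \emph{coded} sequences $p=\seq{p_k}{k<j}$, ordered coordinatewise. An element of $\B_k$ is identified with the sequence coded by the trivial strategy and sieve.

\begin{lem}\label{lem:limits}
For every $j$:
\begin{enumerate}
\item If $\Sigma$ is a strategy with times $\le j$, started at $i$, and $f$ is a sieve on $[i,j)$, then each $G_i$ extends to a $G_j$ which follows $\Sigma$ and contains $f_{i,j}$.
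\end{enumerate}
If $j$ is a limit ordinal, then also:
\begin{enumerate}[resume]
\item Each $\B_k$, $k<j$, is a complete subalgebra of $\B_j$. For coded $p$, we have $h_k(p)=p_k$ and $p=\bigwedge_{k<j}p_k$.
\item If $b\in G_j$, then $b$ is positive over $G_k$ for cofinally many $k<j$.
\item Let $u_k\in\B_k$ satisfy $\pi_k(u_{k'})\le u_k$ for $k\le k'<j$. If every $G_j$ containing $b$ contains $u_k$ for cofinally many $k$, then $\pi_i(b)\le u_i$ for all $i<j$.
\item If $b\in\B_j$ is positive over $G_i$, where $i<j$, then some element below $b$ has a code $(i,r,\Sigma,f)$ with $r\in G_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$. To pass from $j$ to $j+1$, note first that $h_i(f_{i,j+1})=1$, as $I_j$ is proper. Replace the first move of the form $(j+1,b)$ by $(j,\pi_j(b))$, and stop there. Obtain $G_j$ by induction, and extend it to a filter containing $f_j$, and also $b$ if such a move occurred. Moves made at time $j+1$ automatically lie in $G_{j+1}$.

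Now let $j$ be a limit. For (2), we first check that $h_k(p_{k'})=p_k$ for $i\le k<k'<j$. Consistency passes to restrictions, so it suffices to extend a consistent $G_k$ to a consistent $G_{k'}$. If $\sup_nk_n\le k$, use (1) for $k'$ and the sieve $f$. Otherwise, let $k_n\le k<k_{n+1}$. If $k'\le k_{n+1}$, take any $G_{k'}$ containing $h_{k'}(b_{n+1})$. If $k'>k_{n+1}$, take $G_{k_{n+1}}\ni b_{n+1}$, and apply (1) for $k'$ to $f$ and the rest of $\Sigma$. Here the first move $(k'',b)$ with $k''>k'$ is replaced by $(k',h_{k'}(b))$, which is a move by \eqref{eq:pi}.

Next, let $k\ge i$ and $0\ne a\le p_k$ with $a\in\B_k$. Strengthen $a$ to decide which of the two cases occurs, and in the second case to decide $n$, $k_{n+1}$ and $b_{n+1}$. In the first case, start a code at $k$ with $a$, the trivial strategy and $f$. In the second, start one at $k_{n+1}$ with $a\wedge b_{n+1}$, the rest of $\Sigma$, and $f$. Either way we get a coded $p'\le p$ with $p'_k\le a$. This proves (2). In particular, $p\in G_j$ iff $r\in G_j$, $G_j$ follows $\Sigma$, and $f_\beta\in G_j$ for all $\beta\ge\sup_nk_n$.

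If the times of $\Sigma$ are below $j$, then (1) follows: meet each $b_{n+1}$ with $f_{k_n,k_{n+1}}$, and note that the resulting code with $r=1$ and sieve $f$ has $p_i=1$. Hence \eqref{eq:pi} holds for $\B_j$.

Suppose a coded $p\le b$ lies in $G_j$, and $k<j$ is one of its times $k_n$ or satisfies $k\ge\sup_nk_n$. Such $k$ are cofinal in $j$. The remainder of the code gives a code starting at $k$, with its $r$ in $G_k$, for an element below $p$. This element is positive over $G_k$ by the case of (1) just proved. So (3) holds.

For (4), note that $f_\beta=u_\beta\vee\neg u_{\beta+1}$ defines a sieve. If $\pi_i(b)\wedge\neg u_i\ne0$, there is a $G_j$ containing $b\wedge\neg u_i\wedge f_{i,j}$. Let $k>i$ be least with $u_k\in G_j$. By the choice of $f$, $k$ is not a successor. By (3) for $k$, it is not a limit either.

For (5), let $u_k$ be the event that some element below $b$ has a code starting at $k$ whose $r$ is in $G_k$. By mixing, a single code with $r=u_k$ witnesses this, if $u_k\neq 0$. Prefixing the move $(k',u_{k'})$ to the code for $k'$ shows that $\pi_k(u_{k'})\le u_k$. So (4) applies, by the proof of (3).

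Finally, to get (1) in general, replace the first move of the form $(j,b)$ by the strategy of a code given by (5), and impose its sieve.
\end{proof}

For a code $c$, let $t(c,G_k)$ be the first time of its strategy that exceeds $k$, or $k$ if there is none. It is computed in $V[G_k]$.

\begin{lem}\label{lem:fusion}
Let $j$ be a limit ordinal, and consider a strategy started at $i$, with times below $j$. Suppose that along with $(k_{n+1},b_{n+1})$ it chooses $p^{n+1}\in\B_j$, such that the $p^n$ decrease and $b_{n+1}\le\pi_{k_{n+1}}(p^{n+1})$. Suppose also that whenever it is followed, infinitely many of its moves are \emph{special}: $p^{n+1}$ is chosen together with a code starting at $k_n$, and $k_{n+1}\ge t(c,G_{k_n})$ for all codes $c$ chosen so far. Then the event that $G_j$ follows the strategy and contains all $p^n$ is positive over $G_i$.
\end{lem}

\begin{proof}
Impose the sieves of the chosen codes, and apply Lemma \ref{lem:limits}(1). Let $G_j$ be a resulting filter, and let $c$ be the code chosen for some $p^m$. For $n\ge m$ we have $h_{k_n}(p^m)\in G_{k_n}$, so $G_{k_n}$ is consistent with $c$. The special moves ensure that each time of $c$ is at most some $k_n$. Hence $G_j$ follows the strategy of $c$. It also contains the entries of the sieve of $c$, so $p^m\in G_j$.
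\end{proof}

\subsection{Towers}

For $\rho<\omega_1$, a \emph{$\rho$-tower} in $H_\Theta$ is an increasing continuous sequence $\vec N=\seq{N_\xi}{\xi\le\rho}$ of countable elementary submodels, with $\rho\in N_0$ and $\vec N\rest(\xi+1)\in N_{\xi+1}$. Its \emph{heights} are the ordinals $\delta_\xi=N_\xi\cap\omega_1$. Given a forcing in $N_0$, let $\sg(\vec N)$ be the event that $N_\xi[G]\cap\omega_1=\delta_\xi$ for all $\xi\le\rho$.

\begin{defn}
A forcing $\Q$ with an ideal is \emph{$\rho$-semiproper} if there are a regular $\Theta>\omega_1$ with $\mathcal P(\Q)\in H_\Theta$ and a $z\in H_\Theta$ with the following property. Whenever $\vec N$ is a $\rho$-tower in $H_\Theta$, $z,\Q,b\in N_0$ and $b$ is positive, $b\wedge\sg(\vec N)$ is positive. If this holds for all $\rho<\omega_1$, then $\Q$ is \emph{${<}\omega_1$-semiproper}.
\end{defn}

By intersecting towers with $H_\Theta$, one sees as usual that the property then holds for all sufficiently large $\Theta$, with $z$ the ideal. It is well known that $\sigma$-closed forcing is ${<}\omega_1$-proper, hence ${<}\omega_1$-semiproper.

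\begin{lem}\label{lem:towers}
Suppose that all steps are forced to be ${<}\omega_1$-semiproper, and that $\B_k$ adds no reals for $k<j$. Then $\B_j/G_i$ is ${<}\omega_1$-semiproper for each $i\le j$.
\end{lem}

\begin{proof}
Fix $\Theta$ large enough for all steps, and consider towers in $H_\Theta^{V[G_i]}$ whose first model contains the iteration, $G_i$, $j$ and a positive $b$. We use induction on $j$, and for fixed $j$ on $\rho$. Successor $j$ are handled by \eqref{eq:pi}, so let $j$ be a limit. If $\rho$ is a successor, then $b\wedge\sg(\vec N\rest\rho)$ is positive and belongs to $N_\rho$, which reduces the claim to the case $\rho=0$.

Let $\rho$ be a limit, and fix $0=\xi_0<\xi_1<\cdots$ cofinal in $\rho$, with $\xi_n$ a successor for $n>0$. We describe a strategy as in Lemma \ref{lem:fusion}, all of whose moves are special, with $p^0=b$. At time $k_n$, the models $N^n_\xi=N_\xi[G_{k_1}]\cdots[G_{k_n}]$, for $\xi_n\le\xi\le\rho$, will form a tower with the original heights. The element $p^n$ will be positive over $G_{k_n}$, and it and the codes chosen so far will lie in $N^n_{\xi_n}$. By induction on $\rho$ and Lemma \ref{lem:limits}(5), choose in $N^n_{\xi_{n+1}}$ a code starting at $k_n$ for a positive
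\[p^{n+1}\le p^n\wedge\sg(\vec N^n\rest[\xi_n,\xi_{n+1})).\]
Choose $k_{n+1}<j$ in the same model, large enough to make the move special. By induction on $j$,
\[b_{n+1}=\pi_{k_{n+1}}(p^{n+1})\wedge\sg(\vec N^n\rest[\xi_{n+1},\rho])\]
is positive, where $\sg$ now refers to $\B_{k_{n+1}}/G_{k_n}$. The event given by Lemma \ref{lem:fusion} lies below $b\wedge\sg(\vec N)$, since the top model is covered by continuity.

For $\rho=0$, argue in the same way with the single model $N^n_0$. This time, choose $p^{n+1}\in N^n_0$ to decide the $n$-th name in $N_0$ for a countable ordinal. This is possible because the ideal is closed under joins of size $\omega_1$.
\end{proof}

\subsection{Not adding reals}

From now on, \CH{} holds in $V$, and $e:\omega_1\to H_{\omega_1}$ is a fixed bijection.

\begin{defn}
A \emph{capping system} $D$ consists of a nonempty finite set $L$ of regular cardinals $\ge\omega_2$, regressive functions $c_\lambda:\lambda\to\lambda$ for $\lambda\in L$, a regular $\theta>\max L$, a set $X\sub[H_\theta]^\omega$, and a cardinal verifying $X$. Order $\Pi=\prod_{\lambda\in L}\lambda$ coordinatewise, writing $a<a'$ if the inequality is strict at each coordinate. For $x\in[H_\theta]^\omega$ and $a\in\Pi$, let
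\[c(x)=\seq{c_\lambda(\sup(x\cap\lambda))}{\lambda\in L},\qquad Y_a=\{x\in X\mid c(x)<a\}.\]
By Fodor's theorem, $Y_a$ is stationary for all large $a$. The \emph{capping forcing} $\Q_D$ is the lottery sum of the $\P_{Y_a}$ with $Y_a$ stationary. An event is positive if the set of $a$ such that it is compatible with the summand $\P_{Y_a}$ is cofinal in $\Pi$.
\end{defn}

The null events are closed under joins of size less than $\min L$, and $\Q_D$ is countably distributive.

\begin{thm}\label{thm:NNR}
Suppose that each step of the iteration is forced to be either $\sigma$-closed, with the ideal $\{0\}$, or a ${<}\omega_1$-semiproper capping forcing. Then no $\B_j$ adds a real.
\end{thm}

\begin{proof}
No step adds a real. So let $j^*$ be a limit ordinal such that no $\B_k$ with $k<j^*$ adds a real, let $0\ne p^*\in\B_{j^*}$, and let $\dot r$ name a real. By Lemma \ref{lem:limits}(3), $p^*$ is positive over some $G_{i^*}$ with $i^*<j^*$. Let $\vec\B$ denote the iteration together with the names for the data defining its steps. Fix a full $\N$ containing a sufficiently large $H_\vartheta$, and a much larger regular $\Theta$.

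In $V[G_{i^*}]$, take a countable $N\prec H_\Theta$ containing these objects, and let $\sigma^*:\bN\to\N$ invert the collapse of $N\cap\N$. Then $\bN$ is full, $g^*=(\sigma^*)^{-1}[G_{i^*}]$ is generic over it, and both belong to $V$. The model $\bN$ is fixed from now on. We write $\bar\B$ and $\bar j^*$ for the preimages of $\vec\B$ and $j^*$. The letter $g$ ranges over $\bN$-generic filters in $V$.

Let $g\sub\bar\B_{\bar i}$. A \emph{realization} of $g$ in $V[G_i]$ is a $\sigma:\bN\prec\N$ in $V[G_i]$ with $\sigma(\bar\B,\bar j^*,\bar i)=(\vec\B,j^*,i)$ and $\sigma[g]\sub G_i$. It extends to an elementary map $\bN[g]\to\N[G_i]$. Given such a $\sigma$ and $\bar x\in\bN$, a generic $g'\sub\bar\B_{\bar j}$ extending $g$ is \emph{good} for $(G_i,\sigma,\bar x)$ if the event in $\B_{\sigma(\bar j)}$ that $g'$ has a realization agreeing with $\sigma$ at $\bar x$ is positive over $G_i$.

\medskip\noindent\emph{Claim 1.} Let $g\sub\bar\B_{\bar j}$, where $\bar j<\bar j^*$, and let $\bar b\in\bar\B_{\bar j+1}$ be positive over $g$. There is a sequence of generics $g^m\sub\bar\B_{\bar j+1}$, extending $g$ and containing $\bar b$, with the following property. For every realization $\sigma$ of $g$ in any $V[G_j]$ and every $\bar x$, all but finitely many $g^m$ are good for $(G_j,\sigma,\bar x)$. The sequence is definable from $\bN$, $g$, $\bar b$ and $e$.

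\medskip\noindent\emph{Proof of Claim 1.} If $\bN[g]$ regards the step as $\sigma$-closed, any generic containing $\bar b$ will do. Otherwise the step is $\Q_{\bar D}$. Choose an increasing cofinal sequence of $\bar a_m\in\bar\Pi$ whose summands are compatible with $\bar b$, and let $g^m$ contain $\bar b$ and choose the summand $\bar a_m$. Make all choices least with respect to $e$.

Work in $V[G_j]$, where \CH{} holds. Let $\mathcal E$ be the set of $\sigma':\bN[g]\prec\N[G_j]$ that agree with $\sigma$ at $\bar x,\bar\B,\bar j^*,\bar j,g,\bar D$ and satisfy $x_{\sigma'}:=\ran(\sigma')\cap H_\theta\in X$. For $\bar a\in\bar\Pi$, put
\[A(\bar a)=\{\sigma'(\bar a)\mid\sigma'\in\mathcal E\text{ and }c(x_{\sigma'})<\sigma'(\bar a)\}.\]
Let $a\in\Pi$. Apply Fact \ref{fact:move} once for each $\lambda\in L$, fixing the witnesses found earlier, and then use that $X$ is verified. This gives $\sigma'\in\mathcal E$ and $\bar a$ with $\sigma'(\bar a)>a$. As the $c_\lambda$ are regressive, we can increase $\bar a$ so that also $\sigma'(\bar a)>c(x_{\sigma'})$. Thus $\bigcup_{\bar a}A(\bar a)$ is cofinal in $\Pi$. This union is countable, so some $A(\bar a)$ is cofinal. Then $A(\bar a_m)$ is cofinal whenever $\bar a_m\ge\bar a$.

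If $\sigma'$ witnesses that $a\in A(\bar a_m)$, then $x_{\sigma'}\in Y_a$. So the image under $\sigma'$ of the filter that $g^m$ induces on its summand has a lower bound in $\P_{Y_a}$. This bound forces that $\sigma'\rest\bN$ realizes $g^m$. Hence $g^m$ is good.\hfill$\Box$

\medskip
For $\bar i<\bar j^*$, a \emph{configuration} for $g\sub\bar\B_{\bar i}$ is a triple $(G_i,\sigma,\vec N)$, where $\sigma$ realizes $g$ in $V[G_i]$ and $\vec N\in V[G_i]$ is a tower in $H_\Theta^{V[G_i]}$ with $\sigma,G_i,\N,e\in N_0$. Then $N_\xi\cap H_{\omega_1}=e[\delta_\xi]$. Different configurations may live in unrelated generic extensions of $V$.

\medskip\noindent\emph{Claim 2.} Let $\bar i\le\bar j\le\bar j^*$ and $\rho=\omega^{\bar j}$ (ordinal exponentiation). Let $g\sub\bar\B_{\bar i}$, let $\bar b\in\bar\B_{\bar j}$ be positive over $g$, and let $\bar x\in\bN$. Given finitely many configurations for $g$ whose towers are $(\rho+2)$-towers with the same heights, there is a generic $g'\sub\bar\B_{\bar j}$ in $e[\delta_{\rho+2}]$ which extends $g$, contains $\bar b$, and is good for $(G_i,\sigma,\bar x)$ in each of the configurations.

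\medskip
The theorem follows from Claim 2. Apply it to a single configuration $(G_{i^*},\sigma^*,\vec N)$, with $\bar j=\bar j^*$, $\bar b=\bar p^*$ and $\bar x=(\bar p^*,\bar{\dot r})$. In an extension where $g'$ has the required realization, $p^*$ is in the generic filter, and the value of $\dot r$ is $\bar{\dot r}^{g'}\in V$.

\medskip\noindent\emph{Proof of Claim 2.} We use induction on $\bar j$, the case $\bar j=\bar i$ being trivial. For $\bar j+1$, first apply the induction hypothesis to $\pi_{\bar j}(\bar b)$ and initial segments of the towers. Then apply Claim 1 to the resulting filter. In each configuration, the positive event that this filter is realized is the join, over $m_0<\omega$, of the events that it has a realization (agreeing with $\sigma$ at $\bar x$) for which all $g^m$ with $m\ge m_0$ are good. One of these events is positive. By \eqref{eq:pi}, all large $g^m$ are good in all the configurations.

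Now let $\bar j$ be a limit ordinal.

\smallskip\noindent\emph{Step 1: legal sequences.} Use the $e$-least enumeration of $\bN$ to make all choices in this step. Put $\bar k_0=\bar i$, $g_0=g$, $\bar p^0=\bar b$ and $\bar x_0=(\bar x,\bar j)$. Suppose $\bar p^n$ is positive over $g_n\sub\bar\B_{\bar k_n}$. Let $\bar E$ be the first dense open subset of $\bar\B_{\bar j}$ in $\bN$ that has not yet been treated.

Inside $\bN$, say that $G_k$ has rank $0$ if some member of $\bar E$ below $\bar p^n$ is positive over $G_k$. Say that it has rank $\le\zeta$ if it has rank $0$ or, for some $k'\in[k,\bar j)$, the event that $G_{k'}$ has rank $<\zeta$ is positive over $G_k$. By \eqref{eq:pi} and Lemma \ref{lem:limits}(3),(4), $G_k$ has a rank iff $\bar p^n$ is positive over it.

If $g_n$ has nonzero rank, let $\bar p^{n+1}=\bar p^n$, and let $(\bar k_{n+1},\bar b_{n+1})$ be a move that lowers the rank. If $g_n$ has rank $0$, make a special move in the sense of Lemma \ref{lem:fusion}, with $\bar p^{n+1}\in\bar E$ positive over $g_n$ and $\bar b_{n+1}=\pi_{\bar k_{n+1}}(\bar p^{n+1})$, and declare $\bar E$ treated. In both cases, let $\bar x_{n+1}$ list $\bar x_n$, $\bar k_n$, $\bar k_{n+1}$, $\bar p^{n+1}$, any code chosen, and the $n$-th member of $\bN$.

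A \emph{legal} continuation is any generic $g_{n+1}\sub\bar\B_{\bar k_{n+1}}$ which extends $g_n$ and contains $\bar b_{n+1}$. Along an infinite legal sequence, every dense open set is treated. So the $\bar p^n$ generate a generic $g'$, which extends $g$ and contains $\bar b$.

\smallskip\noindent\emph{Step 2: positions.} Fix one configuration, work in $V[G_i]$, and let $j=\sigma(\bar j)$. A \emph{term} is a function $\phi$ assigning to each $k\in[i,j)$ a $\B_k/G_i$-name, whose value we denote by $\phi(G_k)$. It is an \emph{ordinal term} if its values are countable ordinals. Put $N_\xi[G_k]=\{\phi(G_k)\mid\phi\in N_\xi\}$. This is the usual extension of $N_\xi$ by a generic for the lottery sum of these algebras.

For a legal $s=\langle g_0,\dots,g_n\rangle\in e[\delta_\rho]$, let $\xi(s)<\rho$ be least with $s\in e[\delta_{\xi(s)}]$. Along a generic filter, we try to compute $k_0=i$, $\sigma_0=\sigma$, $k_{m+1}=\sigma_m(\bar k_{m+1})$, and a realization $\sigma_{m+1}$ of $g_{m+1}$ in $V[G_{k_{m+1}}]$ that agrees with $\sigma_m$ at $\bar x_{m+1}$. The realizations are selected by a fixed choice of names belonging to $N_0$. Thus $\sigma_n$ and $k_{n+1}$ are given by terms in $N_{\xi(s)}$. We define which filters $G_{k_n}$ are \emph{$s$-positions}, in such a way that:
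\begin{enumerate}[label=(\alph*)]
\item at an $s$-position, $\sigma_0,\dots,\sigma_n$ are defined;
\item at an $s$-position, $N_\xi[G_{k_n}]\cap\omega_1=\delta_\xi$ for $\xi(s)\le\xi\le\rho+1$;
\item each ordinal term in $N_\rho$ takes only finitely many values on $s$-positions.
\end{enumerate}
The only $\langle g_0\rangle$-position is $G_i$.

Let $s'=s^\frown\langle g_{n+1}\rangle\in e[\delta_\rho]$ be legal. At each $s$-position where $g_{n+1}$ is good for $(G_{k_n},\sigma_n,\bar x_{n+1})$, we choose a move $(k_{n+1},b)$. The $s'$-positions will be the filters $G_{k_{n+1}}$ that extend such an $s$-position and contain $b$.

Write $k=k_n$, $k'=k_{n+1}$ and $N'_\xi=N_\xi[G_k]$. Let $d^0\in\B_{k'}$ be the positive event that witnesses goodness. Enumerate the ordinal terms in $N_\rho$ as $\seq{\phi_l}{l<\omega}$. Choose $\xi(s')=\xi_0<\xi_1<\cdots$ cofinal in $\rho$, with $\xi_{m+1}$ a successor and $\phi_m\in N_{\xi_{m+1}}$. By Lemma \ref{lem:towers}, we can choose elements of $\B_{k'}$ as follows, all positive over $G_k$:
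\begin{align*}
d^{m+1}&\le d^m\wedge\sg(\vec N'\rest[\xi_m,\xi_{m+1})),&&\text{deciding }\phi_m(G_{k'}),\\
r^m&\le d^m\wedge\sg(\vec N'\rest[\xi_m,\rho]),&&\text{deciding }\seq{\phi_l(G_{k'})}{l<\omega}.
\end{align*}
These decisions are possible because $\B_{k'}$ adds no reals, so that there are only $\omega_1$ possible values. By elementarity, we may pick terms that yield such elements whenever they exist. So we arrange, uniformly for all $s$-positions, that $d^m$ is given by a term in $N_{\xi_m}$ and the whole construction by a term in $N_{\rho+1}$.

Let $v(m,l)$ be the value which $r^m$ gives to $\phi_l(G_{k'})$. By (b), $v\in N'_{\rho+1}\cap H_{\omega_1}=e[\delta_{\rho+1}]$. Fix in advance finite sets $J_l\sub\omega_1$ such that for each of the countably many functions $w:\omega\times\omega\to\omega_1$ in $e[\delta_{\rho+1}]$,
\[\{w(m,l)\mid m\le l\}\sub J_l\quad\text{for all large }l.\]
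Let $m$ be least such that this inclusion holds for $v$ and all $l\ge m$. Put
\[b=r^m\wedge\sg(\langle N'_{\rho+1}\rangle),\]
which is positive by Lemma \ref{lem:towers}.

Then (a) and (b) hold for $s'$. To see (c), fix $l$. At an $s'$-position, $\phi_l(G_{k'})=v(m,l)$. If $m\le l$, this lies in $J_l$. If $m>l$, it is the value decided by $d^{l+1}$. That is the value at $G_k$ of a fixed ordinal term in $N_\rho$, so it lies in a fixed finite set by (c) for $s$. The whole recursion on $s$ can be carried out in $N_{\rho+2}$.

\smallskip\noindent\emph{Step 3: a common choice.} For $s$ as above, put $\eta(s)=\xi(s)+\omega^{\bar k_{n+1}}+2$, which is below $\rho$. At an $s$-position, consider the set of legal continuations in $e[\delta_{\eta(s)}]$ that are good for $(G_{k_n},\sigma_n,\bar x_{n+1})$. This set belongs to $H_{\omega_1}$, and its $e$-index is given by an ordinal term in $N_\rho$. By (c), the collection $\calT_s$ of its possible values is finite. The function $s\mapsto\calT_s$ lies in $N_{\rho+2}\cap H_{\omega_1}=e[\delta_{\rho+2}]$, so in particular it lies in $V$.

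Now consider all the given configurations together. For each of them and each member of its $\calT_s$, choose an $s$-position at which this value is taken. Together with $\sigma_n$ and the tower $\seq{N_\xi[G_{k_n}]}{\xi(s)\le\xi\le\eta(s)}$, it forms a configuration for $g_n$. There are finitely many of these, and they have the same heights. The induction hypothesis for $\bar k_{n+1}$ therefore gives a legal continuation in $e[\delta_{\eta(s)}]$ which belongs to all members of all the $\calT_s$. It is thus good at every $s$-position of every given configuration.

Always taking the $e$-least such continuation, we obtain an infinite legal sequence. It is definable from the finitely many functions $s\mapsto\calT_s$, so it and the resulting filter $g'$ lie in $e[\delta_{\rho+2}]$.

In each configuration, the moves of Step 2 along this sequence form a strategy. Put $p^{n+1}=\sigma_n(\bar p^{n+1})$. The event $d^0$ lies below $\pi_{k_{n+1}}(p^{n+1})$, and by elementarity, special moves in $\bN$ correspond to special moves. So by Lemma \ref{lem:fusion}, the event that $G_j$ follows the strategy and contains all $p^n$ is positive over $G_i$. On this event, the $\sigma_n$ converge pointwise to a $\sigma':\bN\prec\N$ in $V[G_j]$ with $\sigma'(\bar x_0)=\sigma(\bar x_0)$ and $\sigma'(\bar p^n)=p^n\in G_j$. Thus $\sigma'$ realizes $g'$, and $g'$ is good. This proves Claim 2, and the theorem.
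\end{proof}

\subsection{Prescribing the exceptions}

\begin{thm}\label{thm:separation}
Assume that \GCH{} holds and there is a supercompact cardinal. Then there is a forcing extension $V_1\models\GCH$ with the following property. For every nonempty finite set $L$ of regular cardinals of $V_1$ above $\omega_2$, there is a cofinality preserving extension $W$ of $V_1$ in which:
\begin{enumerate}
\item \GCH{} and \SCSRP{} hold;
\item $\uDSR(1,S^\lambda_\omega)$ fails for each $\lambda\in L$;
\item no regular $\lambda\ge\omega_2$ outside $L$ is exceptional.
\end{enumerate}
\end{thm}

\noindent\emph{Note:} The empty set of exceptions occurs by Theorem \ref{thm:diamond}, since $\SCSRP+\diamondsuit$ is consistent relative to a supercompact cardinal \cite{FSw}.

\medskip
Let $\kappa$ be supercompact, with Laver function $\ell$. We define an iteration of length $\kappa$. Suppose that $\beta$ is inaccessible, $\B_\gamma\in V_\beta$ for all $\gamma<\beta$, and $\ell(\beta)=(\dot{\mathbb C},\dot D)$, where $\dot{\mathbb C}$ is a $\B_\beta$-name for a $\sigma$-closed poset and $\dot D$ is a $\B_\beta*\dot{\mathbb C}$-name. Then step $\beta$ is $\mathbb C$. Step $\beta+1$ is $\Q_D$, provided that $D$ is a capping system and $\Q_D$ is ${<}\omega_1$-semiproper. All remaining steps add a Cohen subset of $\omega_1$. By Theorem \ref{thm:NNR}, no reals are added.

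The algebras $\B_\beta$, $\beta<\kappa$, have size less than $\kappa$. So the possible times of a code for $\B_\kappa$ are bounded below $\kappa$. Hence
\begin{equation}\label{eq:dense}
\text{the elements }r\wedge f_{\beta,\kappa},\text{ with }\beta<\kappa,\ r\in\B_\beta,\ f\text{ a sieve, are dense in }\B_\kappa.
\end{equation}
There are only $\kappa^+$ sieves. Let $G\sub\B_\kappa$ be generic, let $H\sub\mathrm{Col}(\omega_2,(\kappa^{++})^V)$ be generic over $V[G]$, and put $V_1=V[G][H]$. Counting names shows that \GCH{} holds in $V_1$. There, the set of sieves of $V$ has size at most $\omega_2$.

Work in $V_1$, and fix $L$. For $\lambda\in L$, let $\mathbb S_\lambda$ consist of the functions $s:\gamma+1\to\lambda$, with $\gamma<\lambda$, such that
\begin{itemize}
\item $s(0)=0$, and $s(\nu)<\nu$ for $\nu>0$;
\item each $\rho\le\gamma$ of uncountable cofinality has a club subset on which $s$ is bounded below $\rho$.
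\end{itemize}
The order is end-extension. This poset has size $\lambda$ and is $\sigma$-closed. It is also $\lambda$-strategically closed: the second player always ends her conditions with the value $0$. Let $\vec c=\seq{c_\lambda}{\lambda\in L}$ be generic for $\mathbb S=\prod_{\lambda\in L}\mathbb S_\lambda$, and let $W=V_1[\vec c]$. Forcing with the factors from the top down shows that cofinalities and \GCH{} are preserved.

Each set $Z^\lambda_\alpha=\{\nu\in S^\lambda_\omega\mid c_\lambda(\nu)=\alpha\}$ is stationary in $W$, since any value below $\nu$ can be assigned at the limit $\nu$ of an $\omega$-sequence of conditions. At each $\rho<\lambda$ of uncountable cofinality, only boundedly many $Z^\lambda_\alpha$ with $\alpha<\rho$ reflect. This proves part (2) of the theorem. From now on, capping systems in $W$ use these $L$ and $\vec c$.

A \emph{$\rho$-pattern} is an increasing continuous sequence $\seq{\delta_\xi}{\xi\le\rho}$ of countable ordinals with $\rho<\delta_0$ and $\vec\delta\rest(\xi+1)\in e[\delta_{\xi+1}]$. The heights of any tower with $e\in N_0$ form a pattern. A set $\calB$ of $\rho$-patterns \emph{guesses} if each club in $\omega_1$ contains a member of $\calB$. For $\rho=0$, this is just stationarity.

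If $\calB$ guesses, then for each $z\in H_\Theta$ there is a tower with $z\in N_0$ and heights in $\calB$. Indeed, take a continuous elementary chain of length $\omega_1$ whose successor models contain the earlier part of the chain, and choose a pattern among the indices that equal their heights. Furthermore:
\begin{equation}\label{eq:guess}
\begin{minipage}{0.85\textwidth}
if $b$ forces that $\dot C$ is a club containing no member of $\calB$, and $\vec N$ has heights in $\calB$ and $\dot C\in N_0$, then $b\wedge\sg(\vec N)=0$.
\end{minipage}
\end{equation}
So for a $\rho$-semiproper forcing, the event that $\calB$ stops guessing is null.

Let $D$ be a capping system in $W$. Call $a$ \emph{liftable} if $Y_a$ is stationary and the following holds. Let $K\sub\P_{Y_a}$ be generic over $W$, and let a family in $W[K]$ of at most $\omega_1$ guessing sets be given. Then in a further extension there is an elementary $j:W\to W'$ such that $j(\omega_1)=\omega_1$, the model $W'$ has the same reals as $W$ and contains $K$ and $j\rest H_\theta^W$, and the given sets belong to $W'$ and guess there.

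\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item If $X=[H_\theta]^\omega$, then every $a$ with $Y_a$ stationary is liftable.
\item If $\Q_D$ is ${<}\omega_1$-semiproper, then some $a$ is liftable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb R$ be the collapse that adds $H$. In case (2), let $\mathbb C=\mathbb R*\dot{\mathbb S}$, and let $\dot D$ name $D$.

In case (1), consider $\mathbb R*\dot{\mathbb S}*\dot\P_{Y_a}$, below a condition in $H*\vec c$ which forces $Y_a$ to be stationary. Call a pair $(s,\dot p)\in\mathbb S*\dot\P_{Y_a}$ \emph{aligned} if $s$ forces that the last term $x$ of $\dot p$ satisfies $\sup(x\cap\lambda)=\max\dom(s_\lambda)$ for all $\lambda\in L$. A decreasing $\omega$-sequence of aligned pairs has an aligned lower bound: take unions, and give $s_\lambda$ the value $0$ at any new supremum. The same construction, after alternately extending $s$ and $\dot p$ past each other, shows that the aligned pairs are dense. So the three-step iteration is equivalent to a $\sigma$-closed $\mathbb C$. In this case, let $\dot D$ name $\emptyset$.

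In either case, take a $\chi$-supercompactness embedding $j:V\to V'$, for $\chi$ very large, with $j(\ell)(\kappa)=(\dot{\mathbb C},\dot D)$. The image iteration begins with $\B_\kappa$ and $\mathbb C$. In case (2), $V'[G][H][\vec c]$ is closed under $\chi$-sequences in $W$. So it sees that $D$ is a capping system and that $\Q_D$ is ${<}\omega_1$-semiproper, and step $\kappa+1$ is $\Q_D$. For each sieve $f\in V$ on $[0,\kappa)$, the event $j(f)_{\kappa+1}$ includes all sufficiently large summands. There are fewer than $\min L$ such sieves, so we can choose one $a$ that is large enough for all of them.

Now let $K$ and the guessing sets be given. The filter $G*H*\vec c*K$ is generic for stage $\beta_0$ of the image iteration, where $\beta_0=\kappa+1$ in case (1) and $\beta_0=\kappa+2$ in case (2). It contains $j(f)_\beta$ for all sieves $f\in V$ and all $\beta\in[\kappa,\beta_0)$. In $V'[G][H][\vec c][K]$, the set of these sieves has size $\omega_1$, and by Lemma \ref{lem:towers} the rest of the image iteration is ${<}\omega_1$-semiproper. Avoiding $\omega_1$ many null events, we can therefore extend the filter to a generic $G'\sub j(\B_\kappa)$ which contains all $j(f)_{\kappa,j(\kappa)}$ and keeps the given sets guessing. By \eqref{eq:dense}, $j[G]\sub G'$, so $j$ lifts to $V[G]$.

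In $V'[G']$, the set $j[H]$ has size $\omega_1$, so its union is a condition in $j(\mathbb R)$. Force below it to lift $j$ to $V_1$.

For $\lambda\in L$, let $\rho_\lambda=\sup j[\lambda]$, which has cofinality $\omega_1$ in the target model. Put
\[s_\lambda=\bigcup_{\gamma<\lambda}j(c_\lambda\rest(\gamma+1))\cup\{(\rho_\lambda,0)\}.\]
Let $\seq{M_\xi}{\xi<\omega_1}$ be the chain added by $K$, and let $\nu_\xi=\sup(M_\xi\cap\lambda)$. The limit points of $\{\nu_\xi\mid\xi<\omega_1\}$ below $\lambda$ are again of this form, and they have cofinality $\omega$ in $V_1$. So $j$ is continuous at them, and their images form a club in $\rho_\lambda$. On this club, $s_\lambda$ is bounded by $j(a(\lambda))<\rho_\lambda$. Thus $\seq{s_\lambda}{\lambda\in L}$ is a condition in $j(\mathbb S)$. Force below it to lift $j$ to $W$.

The last two forcings add no subsets of $\omega_1$, so the given sets still guess. Finally, $j\rest H_\theta^W\in W'$ by the closure of $V'$.
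\end{proof}

The second claim in the next proof adapts to towers the argument of Foreman, Magidor \& Shelah \cite{FMS} that reflection makes stationary set preserving forcing semiproper.

\begin{lem}\label{lem:semiproper}
In $W$, $\Q_D$ is ${<}\omega_1$-semiproper for every capping system $D$.
\end{lem}

\begin{proof}
We show by induction on $\rho$, for all $D$ at once, that $\Q_D$ is $\rho$-semiproper, and that so is $\P_{Y_a}$ (with the ideal $\{0\}$) for all large $a$. Assume this for all $\rho'<\rho$.

\medskip\noindent\emph{Claim 1.} Let $\Theta$ be large, and let $\vec N$ be a $\rho$-tower in $H_\Theta$ with $D,b\in N_0$ and $N_\rho\cap H_\theta\in X$. If $b\in\Q_D$ is positive, then $b\wedge\sg(\vec N)\ne0$.

\medskip\noindent\emph{Proof of Claim 1.} Choose $a'\in N_\rho\cap\Pi$ with $c(N_\rho\cap H_\theta)<a'$. If $\rho$ is not a limit, then $b'=b\wedge\sg(\vec N\rest\rho)$ is positive and belongs to $N_\rho$; for $\rho=0$, read $b'=b$. Choose $a\ge a'$ in $N_\rho$ whose summand is compatible with $b'$. An $N_\rho$-generic filter on $\P_{Y_a}$ containing a condition below $b'$ has a lower bound, and this bound is as required.

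If $\rho$ is a limit, choose successor ordinals $\xi_0<\xi_1<\cdots$ cofinal in $\rho$, such that $a'\in N_{\xi_0}$ and the $n$-th dense open subset of $\Q_D$ in $N_\rho$ belongs to $N_{\xi_{n+1}}$. The event $b\wedge\sg(\vec N\rest\xi_0)\in N_{\xi_0}$ is positive. So in $N_{\xi_0}$ there is a condition $q_0\in\P_{Y_a}$ below it, where $a\ge a'$ is so large that $\P_{Y_a}$ is $\rho'$-semiproper for all $\rho'<\rho$. Recursively, choose $q_{n+1}\in N_{\xi_{n+1}}$ in the $n$-th dense set and below $q_n\wedge\sg(\vec N\rest[\xi_n,\xi_{n+1}))$. Since $N_\rho\cap H_\theta\in Y_a$, the $q_n$ have a lower bound.\hfill$\Box$

\medskip\noindent\emph{Claim 2.} Let $\Q$ be a forcing with an ideal which adds no reals. Suppose that for each guessing set of $\rho$-patterns, the event that it stops guessing is null. Then $\Q$ is $\rho$-semiproper.

\medskip\noindent\emph{Proof of Claim 2.} Let $E$ be the set of nice $\Q$-names for countable ordinals. Let $D_0$ be a capping system with $X=[H_\theta]^\omega$ and $\Q,E\in H_\theta$, and let $\Theta$ be large. Suppose $\Q$ is not $\rho$-semiproper. Then there is a single positive $b$ such that for each $z\in H_\Theta$, some $\rho$-tower with $z\in N_0$ makes $b\wedge\sg(\vec N)$ null. Otherwise we could combine the parameters $z$ for the various $b$ into one.

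Let $\vec y=\seq{y_\gamma}{\gamma<\omega_1}$ be a continuous nondecreasing sequence of countable subsets of $E$. For a $\rho$-pattern $\vec\delta$, let $w(\vec y,\vec\delta)$ be the event that for each $\xi\le\rho$, all names in $y_{\delta_\xi}$ take values below $\delta_\xi$. Let $\calB(\vec y)$ be the set of $\vec\delta$ for which $b\wedge w(\vec y,\vec\delta)$ is null.

In $W$, no $\calB(\vec y)$ guesses. Indeed, there are only $\omega_1$ patterns, so on a positive event below $b$, all $w(\vec y,\vec\delta)$ with $\vec\delta\in\calB(\vec y)$ fail. There, no member of $\calB(\vec y)$ is contained in the club of those $\gamma$ that bound the values of all names in $y_\gamma$. If $\calB(\vec y)$ guessed, this would contradict the hypothesis on $\Q$.

Now force with $\Q_{D_0}$, let $\seq{M_\gamma}{\gamma<\omega_1}$ be the generic chain, and put $y_\gamma=M_\gamma\cap E$. The definition of $\calB(\vec y)$ makes sense, since countable parts of $\vec y$ lie in $W$. Some condition forces that $\calB(\vec y)$ guesses. If not, let $\dot C$ name a club containing none of its members. Take a tower $\vec N$ with all these objects and $e$ in $N_0$, such that $b\wedge\sg(\vec N)$ is null for $\Q$. By Claim 1 for $D_0$, there is a generic $K\sub\Q_{D_0}$ with $N_\xi[K]\cap\omega_1=\delta_\xi$ for all $\xi$. Then $\delta_\xi\in\dot C^K$ and $N_\xi\cap E\sub y_{\delta_\xi}$. So $w(\vec y,\vec\delta)\le\sg(\vec N)$ in $\Q$, and $\vec\delta\in\calB(\vec y)$, a contradiction.

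Take $K$ such that $\calB(\vec y)$ guesses, and apply Lemma \ref{lem:lift}(1). The sequence $\vec y\,'=\seq{j[y_\gamma]}{\gamma<\omega_1}$ belongs to $W'$. The set $\calB(\vec y\,')$, defined in $W'$ from $j(\Q)$ and $j(b)$, contains $\calB(\vec y)$, so it guesses. By elementarity, some $\calB(\vec y)$ guesses in $W$, which we have just excluded.\hfill$\Box$

\medskip
We now verify the hypothesis of Claim 2 for $\Q_D$. Let $\calB$ guess, and suppose that a positive $b$ forces that $\dot C$ is a club containing no member of $\calB$. Take a large $\Theta$ and a full $\N$ with $H_\Theta\in\N$. In a much larger structure, take a tower $\vec N$ with heights in $\calB$ and with all these objects in $N_0$. The collapse of $N_\rho\cap\N$ is full, and $X$ is verified. So there is an isomorphism $\iota$ from $N_\rho\cap\N$ onto some $M\prec\N$ with $M\cap H_\theta\in X$, fixing $H_\Theta$, $D$, $b$ and $\dot C$. The models $\iota[N_\xi\cap H_\Theta]$ form a tower in $H_\Theta$ with the same heights. Claim 1 for this tower contradicts \eqref{eq:guess}.

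Thus $\Q_D$ is $\rho$-semiproper. There are only $2^{\omega_1}<\min L$ sets of patterns. So for all large $a$, the forcing $\P_{Y_a}$ keeps every guessing set of $\rho$-patterns guessing. By Claim 2 again, these $\P_{Y_a}$ are $\rho$-semiproper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
It remains to check \SCSRP{} and part (3) in $W$.

Let $X_0\sub[H_{\theta_0}]^\omega$ be spread out. For large $\theta$, the set $X$ of countable $M\prec H_\theta$ with $H_{\theta_0}\in M$ and $M\cap H_{\theta_0}\in X_0$ is spread out, and any chain through $X$ yields one through $X_0$. Form the capping system for $X$. By Lemmas \ref{lem:semiproper} and \ref{lem:lift}(2), some $a$ is liftable. Let $\seq{M_\xi}{\xi<\omega_1}$ be a generic chain through $Y_a$, and let $j:W\to W'$ be a corresponding embedding. Since $j(M_\xi)=j[M_\xi]$, the sequence $\seq{j[M_\xi]}{\xi<\omega_1}\in W'$ is a chain through $j(X)$. By elementarity, there is a chain through $X$ in $W$.

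For (3), let a matrix on a regular $\lambda\ge\omega_2$ outside $L$ be given. For large $\theta$, let $X$ consist of the countable $M\prec H_\theta$ such that $\psi\in M$ and $\sup(M\cap\lambda)\in S_\alpha$ for some $\alpha\in M\cap\lambda$. For $\alpha<\lambda$, let $X_\alpha$ consist of the $M\in X$ with $\alpha\in M$, $\sup(M\cap\lambda)\in S_\alpha$ and $c(M)=\vec 0$. Apply Lemma \ref{lem:XF} to the increasing enumeration of $L\cup\{\lambda\}$, with the constant sequences $S_\alpha$ at $\lambda$ and $Z^\mu_0$ at $\mu\in L$. This shows that each $X_\alpha$ is spread out, hence stationary, and that $X$ is spread out.

Take a liftable $a$ for $X$ and a generic chain through $Y_a$. Since $X_\alpha\sub Y_a$, the sets $T_\alpha$ of Lemma \ref{lem:chain} are stationary for all $\alpha<\lambda$, and they cover $\omega_1$. There are $\omega_1$ of them in the extension, so we may choose $j:W\to W'$ so that all of them are stationary in $W'$. Then $\seq{j[M_\xi]}{\xi<\omega_1}$ satisfies the hypotheses of Lemma \ref{lem:chain} for the image of the matrix, with $R=j[\lambda]$. By elementarity, the matrix has a strongly exact diagonal reflection point in $W$.
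\end{proof}

The subcomplete forcing axiom, together with \CH, implies $\DSR(\omega_1,S^\lambda_\omega)$ for all regular $\lambda\ge\omega_2$ \cite{FuchsDiag}. So it fails in $W$, which also gives a negative answer to \cite[Question 5.5]{FS}.

The proof of Theorem \ref{thm:CH}(1) uses \CH{} to put the sequence $\vec\alpha$ into $M^*$. Without \CH, we only obtained the weaker conclusion (2), and so the following remains open.

\begin{question}
Does \SRP{} imply that only finitely many cardinals are exceptional?
\end{question}

\begin{thebibliography}{99}
\bibitem{FJ} Q.~Feng and T.~Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. 58 (1998).
\bibitem{FM} M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001).
\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988).
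\bibitem{FuchsDiag} G.~Fuchs, \emph{Diagonal reflections on squares}, Arch. Math. Logic 58 (2019).
\bibitem{Fuchs} G.~Fuchs, \emph{Canonical fragments of the strong reflection principle}, J. Math. Log. 21 (2021); arXiv:2009.06065.
\bibitem{FLH} G.~Fuchs and C.~Lambie-Hanson, \emph{Separating diagonal stationary reflection principles}, J. Symb. Log. 86 (2021); arXiv:2002.12862.
\bibitem{FS} G.~Fuchs and H.~Sakai, \emph{Fragments of \SRP, the nonstationary ideal, and diagonal reflection}, arXiv:2610.17547.
\bibitem{FSw} G.~Fuchs and C.~B.~Switzer, \emph{Iteration theorems for subversions of forcing classes}, arXiv:2006.13376.
\bibitem{GS} M.~Golshani and S.~Shelah, \emph{NNR revisited}, arXiv:math/0003115.
\bibitem{Jensen} R.~B.~Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing}, in: E-recursion, forcing and $C^*$-algebras, World Scientific, 2014.
\bibitem{Larson} P.~Larson, \emph{Separating stationary reflection principles}, J. Symb. Log. 65 (2000).
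\bibitem{LS} P.~Larson and S.~Shelah, \emph{Bounding by canonical functions, with CH}, J. Math. Log. 3 (2003); arXiv:math/0011187.
\bibitem{Magidor} M.~Magidor, \emph{How large is the first strongly compact cardinal? or a study on identity crises}, Ann. Math. Logic 10 (1976).
\bibitem{Miyamoto} T.~Miyamoto, \emph{On iterating semiproper preorders}, J. Symb. Log. 67 (2002).
\bibitem{Shelah} S.~Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.
\end{thebibliography}
\end{document}
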